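\documentclass[aps,pre,amsmath,amssymb,preprint]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Semiclassical limit of the frontier of scars and uniform quantization of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlation diagrams of energy levels versus Planck constant show, for several molecules, a series of broad avoided crossings at the onset of chaos, called the frontier of scars. Arranz, Montes, and Borondo reproduced its energies for LiCN by quantizing three periodic orbits. They took the positions of the crossings from the quantum calculation and left the semiclassical limit of the series open. We solve both problems for weakly perturbed integrable systems with a generic $1{:}q$ stretch--bend resonance. Positions and splittings follow from classical constants, with error bounds that are uniform as $\hbar\to0$. A linear law of the form fitted for LiCN is the large-$\hbar$ asymptote of a universal curve. The series ends, to leading order, at the saddle-node bifurcation that creates two of the three orbits. For a perturbation of size $\eps$, the intercept of the linear law misses this bifurcation by order $\eps^{2/3}$, and the true limit by at most order $\eps$. For LiCN itself these results are predictions.
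\end{abstract}

\maketitle

\section{Introduction}

Level repulsion is a basic quantum signature of classical chaos \cite{BGS}. In molecules, where regular and chaotic motions coexist, its onset can be followed by plotting the levels against $\hbar$. For LiCN and other triatomics, the onset is marked by a series of broad avoided crossings (ACs), whose states are scarred by periodic orbits (POs) \cite{Heller,ABB98,A10}.

Arranz, Montes, and Borondo \cite{AMB} quantized the three POs of this frontier in LiCN, which they call PO-A, PO-B, and PO-C, and found good agreement with the quantum energies. The center $\hbar_n$ of the AC with quantum number $n$ was an input. It was located by maximizing the nonadiabatic coupling of the two states, and then fitted by
\begin{equation}
n\hbar_n\simeq18.92\ \text{a.u.}+4.20\,\hbar_n .\label{fit}
\end{equation}
They left the limit $n\to\infty$ as an open question, and conjectured that it could be the bifurcation at which PO-C becomes unstable.

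The relation between ACs and classical resonances is well established \cite{UNM,W11}. The closest earlier work is Ref.~\cite{ABB21}, where series of ACs in the regular region of LiCN were extrapolated to $\hbar=0$ and related semiclassically to bifurcation energies. Our tools are also known. The reduced Hamiltonian below is the second fundamental model of resonance \cite{HL}. Its quantum version is the driven Kerr oscillator, whose passage from two-level to classical behavior is familiar from ladder climbing \cite{Barth}. The construction of states on a stable PO goes back to Refs.~\cite{Ralston,Guillemin}.

In this paper we obtain the whole frontier without quantum input, for weakly nonintegrable systems. The difficulty is that the splitting of an isolated AC scales as $\hbar^{1/2}$, while the distance to the next coupled level scales as $\hbar^2$. Any two-level treatment therefore fails as $\hbar\to0$, however weak the perturbation. We give a quantization rule that stays valid through this breakdown, and we use it to find the limit.

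Section~\ref{system} describes the model, its POs, and a reduced operator. The quantization rule is proved in Sec.~\ref{quantum}. Section~\ref{semi} derives the frontier and its limit and compares them with Ref.~\cite{AMB}. Section~\ref{summary} collects the conclusions.

\section{System description and calculations}\label{system}

\subsection{Hamiltonian model}

Let $I$ and $L$ be the stretch and bend actions of an integrable system. Suppose that its frequencies satisfy $\omega_1=q\omega_2$, with $q$ an integer, on the bending orbit $I=0$, $L=S_0>0$. We use the polyad action $S=L+qI$ and the bend angle $\phi$. The stretch is described by $z=(x+ip)/\sqrt2$ in the frame rotating with $q\phi$, so that $I=|z|^2$ and $\dot z=-i\partial H/\partial\bar z$. The Hamiltonian is
\begin{equation}
H=H_0(I,S)+\eps V(z,\phi,S),
\end{equation}
with $H_0$ and $V$ smooth. All harmonics are allowed in $V$, so $H$ need not be integrable.

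Write $\omega=\partial_SH_0(0,S_0)>0$, and let $\overline V$ be the average of $V$ over $\phi$. Near the resonant orbit,
\begin{align}
H_0&=H_0(0,S)+\chi\left[I^2-2I(S-S_0)/\beta\right]+\cdots,\label{H0}\\
\overline V&=\overline V(0,S)-g(z+\bar z)+\cdots.\label{V}
\end{align}
The omitted terms are cubic in $(I,S-S_0)$ in Eq.~(\ref{H0}), and quadratic in $(z,S-S_0)$ in Eq.~(\ref{V}). The constant $\beta$ is the slope $dS/dI$ of the resonance curve $\omega_1=q\omega_2$.

Our genericity assumption is that $\chi$, $1/\beta$, and $g$ are nonzero. We take $\chi>0$, since the other sign only reverses the order of the levels. A rotation of $z$ makes $g>0$. The natural scaled variables are
\begin{equation}
\rho=\Big(\frac{\eps g}{4\chi}\Big)^{1/3},\qquad z=\rho Z,\qquad S=S_0+\beta\rho^2s,\qquad \hbar=\rho^2\eta .\label{scale}
\end{equation}
Throughout, $s$ and $\eta$ stay in fixed bounded intervals, and $\eta$ may be arbitrarily small.

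\subsection{Classical trajectories}\label{classical}

Use $\phi$ as time on the energy shell $E=H_0(0,S_0)+\omega\beta\rho^2s$. Hamilton's equations become
\begin{equation}
\frac{dZ}{d\phi}=-i\rho^2\Big[\frac\chi\omega\frac{\partial K}{\partial\bar Z}+f(\phi)+O(\rho)\Big],\qquad K=(|Z|^2-s)^2-8\,\mathrm{Re}\,Z,
\end{equation}
where $f$ has zero mean. The displacement of the return map, divided by $\rho^2$, is smooth in $(Z,s,\rho)$. At $\rho=0$ it is proportional to $\partial K/\partial\bar Z$. By the implicit function theorem, nondegenerate critical points of $K$ and their nondegenerate folds persist as POs and saddle-node bifurcations.

The critical points are the real roots of $Z^3-sZ=2$. There is one positive root $X$, given by
\begin{equation}
s=X^2-2/X .
\end{equation}
It is the minimum of $K$ and gives an elliptic orbit, PO-C. For $s>3$ there are also two negative roots. The one nearer the origin is a maximum (PO-A) and the other is a saddle (PO-B). They are born in a nondegenerate fold at $s=3$, $Z=-1$, where $X=2$.

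Along each PO, $z$, $S$, and $\dot\phi$ are constant up to $O(\rho^3)$, with all derivatives. The action $(2\pi)^{-1}\oint(S\,d\phi+p\,dx)$ equals $S_0+\beta\rho^2s+O(\rho^3)$. From now on we label POs by their action, denoted $S$, and define $s$ from it by Eq.~(\ref{scale}). The saddle-node bifurcation of the full system lies at
\begin{equation}
S_{\rm sn}=S_0+3\beta\rho^2+O(\eps),\qquad E_{\rm sn}=H_0(0,S_0)+3\omega\beta\rho^2+O(\eps).\label{sn}
\end{equation}
Averaging $H$ over $\phi$ along a PO with mean position $\langle Z\rangle$ gives its energy,
\begin{equation}
E(S)=H_0(0,S)+\eps\overline V(0,S)+\chi\rho^4\left[K(\langle Z\rangle)-s^2\right]+O(\rho^5).\label{Ecl}
\end{equation}
We write $E_C(S)$ and $T$ for the exact energy and period of PO-C.

\subsection{Eigenenergies and eigenstates}

The operator $\hat H$ is the Weyl quantization of $H+\hbar^2R$, where $R$ is smooth in all variables and parameters. Symbols are bounded together with their derivatives. The boundary condition in $\phi$ gives $\hat S$ the eigenvalues
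\begin{equation}
S=\hbar(n+\mu/4),\qquad n=qn_1+n_2,\qquad\mu=2q+4\nu,\label{polyad}
\end{equation}
which correspond to $I=\hbar(n_1+\frac12)$ and $L=\hbar(n_2+\nu)$. A Schr\"odinger operator takes this form near the resonant orbit when the change of coordinates is quantized \cite{Zworski}. We adopt it as the definition of the model.

The coupling used in Ref.~\cite{AMB} involves the derivative with respect to $\hbar$ in configuration space. By first-order perturbation theory its modulus is
\begin{equation}
\cC=|\langle\psi_1|\partial_\hbar\psi_0\rangle|=\frac{|\langle\psi_1|\hat W|\psi_0\rangle|}{\hbar\,|E_1-E_0|},\label{coupling}
\end{equation}
where $\hat W$ is twice the kinetic energy. The symbol of $\hat W$ is $W+O(\hbar)$, with
\begin{equation}
W=\mathbf P\cdot\dot{\mathbf Q}=S\dot\phi+\tfrac12(p\dot x-x\dot p)+\dot F.\label{W}
\end{equation}
Here $F$ generates the change of coordinates from $(\mathbf Q,\mathbf P)$. It is single valued because $S$ is a true action, and we allow it to be any smooth function.

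\subsection{Reduced operator}

The classical function $K$ satisfies
\[
K(Z)-K(X)=(4/X)|Z-X|^2+(|Z|^2-X^2)^2 .
\]
Put $Z=X+\sqrt\eta\,b$, with $[b,b^\dagger]=1$, and let $\cN=b^\dagger b+\frac12$. The quantum version of $[K(Z)-K(X)]/\eta$ is
\begin{equation}
\cK=\frac4X\,\cN+\cI^2,\qquad\cI=X(b+b^\dagger)+\sqrt\eta\,\cN .\label{K}
\end{equation}
Let $e_0<e_1$ be its two lowest eigenvalues, with normalized eigenvectors $v_0,v_1$. We define the parameter-free function
\begin{equation}
\Gamma(s,\eta)=\frac{|\langle v_1|\cI|v_0\rangle|}{e_1-e_0}.
\end{equation}
For $\eta>0$, the substitution $a=b+X/\sqrt\eta$ gives
\begin{equation}
\frac{\cK}{\eta}=\Big(a^\dagger a+\frac12-\frac s\eta\Big)^2-\gamma(a+a^\dagger)+\text{const},\qquad\gamma=4\eta^{-3/2},\label{Kerr}
\end{equation}
and $\cI=\sqrt\eta\,a^\dagger a+\text{const}$.

\begin{lemma}\label{lem}
Let $\cK'=\cK+\rho(P_2+\sqrt\eta P_3+\eta P_4)$, where $P_j$ is a symmetric polynomial of degree at most $j$ in $b,b^\dagger$ with bounded coefficients. For small $\rho$, the following hold uniformly in $s$ and $\eta\ge0$.

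(i) If $(\cK'-e)v=r$ with $e$ bounded, then $\|e^{\theta\cN}v\|\le C(\|v\|+\|e^{\theta\cN}r\|)$ for all small $\theta\ge0$.

(ii) The two lowest eigenvalues of $\cK'$ are simple and isolated. They and their eigenvectors differ from $e_k,v_k$ by $O(\rho)$, also in the weighted norms of (i).

(iii) The $e_k$ and $v_k$ depend smoothly on $(s,\sqrt\eta)$, and $\Gamma$ is even in $\sqrt\eta$.
\end{lemma}

\emph{Proof.} Let $\cD=\cN+\eta\cN^2$. Equation~(\ref{K}) gives $\cK\ge4\cN/X$ and $\eta\cN^2\le2\cI^2+2X^2(b+b^\dagger)^2\le C\cK$. In the number basis $\cK'$ is a band matrix with entries bounded by $C(\cD_j\cD_k)^{1/2}$. Those of $\cK'-\cK$ carry an extra factor $\rho$. Hence $c\cD\le\cK'\le C\cD$, and we define $\cK'$ by its quadratic form.

Conjugation by the weight $w=e^{\theta\min(\cN,\ell)}$ changes this form by $O(\theta)\cD$. For small $\theta$, therefore,
\[
\tfrac c2\langle wv|\cD|wv\rangle\le|e|\,\|wv\|^2+\|wv\|\,\|wr\| .
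\]
Since $\cD_j\to\infty$, the term $|e|\,\|wv\|^2$ is absorbed on the left, apart from finitely many components, which are bounded by $C\|v\|^2$. Letting $\ell\to\infty$ proves (i).

The spectrum of $\cK$ is simple: for $\eta>0$ the operator (\ref{Kerr}) is tridiagonal with nonzero off-diagonal entries, and for $\eta=0$ it is a harmonic oscillator. By (i), the low eigenvectors have uniformly bounded moments. The min-max principle then shows that the low eigenvalues are continuous in $(s,\sqrt\eta)$ and move by $O(\rho)$ under the perturbation. Compactness gives uniform gaps.

By (i) and these gaps, the reduced resolvents preserve exponential decay in $\cN$. Polynomials in $b,b^\dagger$ do so too, with a smaller $\theta$. Applying the reduced resolvent to $(\cK'-e_k)v_k=O(\rho)$ proves (ii). Applying it to difference quotients of the eigenvalue equation proves smoothness. Evenness follows from the symmetry $(\sqrt\eta,b)\to(-\sqrt\eta,-b)$. \hfill$\square$

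\section{Results and discussion}

\subsection{Quantum results}\label{quantum}

\begin{theorem}\label{T1}
Fix $M\ge6$. Let $\rho$ be small enough, and let $S=\hbar(n+\mu/4)=S_0+\beta\rho^2s$. There are normalized states $u_0,u_1$ with $\|(\hat H-E_k)u_k\|=O(\hbar^M)$, whose energies and coupling (\ref{coupling}) are
\begin{align}
E_k&=E_C(S)+Y\hbar^2+\chi\rho^2\hbar\,[e_k(s,\eta)+O(\rho)],\label{Ek}\\
\cC&=\frac{2S_0}{|\beta|\,\rho\,\hbar^{3/2}}\,[\Gamma(s,\eta)+O(\rho)].\label{C}
\end{align}
Here $Y-\chi/4$ is the mean of $R$ on the resonant orbit at $\eps=\hbar=0$. The errors are uniform in $\rho$, $\hbar$, and $n$. If $\hat H$ has only one level within $\hbar^{M-3}$ of each $E_k$, the same formulas hold for its exact eigenvalues and eigenstates.
\end{theorem}

The mean level spacing is of order $\hbar^2$, and $M$ is arbitrary. The last condition thus excludes only very close encounters with unrelated levels. We follow the pair through these by means of the $u_k$, just as the sharp ACs are passed over in Ref.~\cite{AMB}.

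\emph{Proof. Step 1: expansion about PO-C.} Let $x_C(\phi),p_C(\phi),S_C(\phi)$ describe the exact orbit of action $S$. Define the unitary map
\begin{gather*}
(Uv)(x,\phi)=\hbar^{-1/4}e^{i\Phi/\hbar}\,v\Big(\frac{x-x_C}{\sqrt\hbar},\phi\Big),\\
\Phi=\int_0^\phi(S_C+p_Cx_C')\,d\phi+p_C(x-x_C).
\end{gather*}
Since the action is $\hbar(n+\mu/4)$, the state $Uv$ obeys the boundary condition exactly when $v(y,\phi)$ is periodic in $\phi$. With $D=-i\partial_\phi$, conjugation by $U$ turns $\hat x,\hat p,\hat S$ into
\[
x_C+\sqrt\hbar\,y,\qquad p_C+\sqrt\hbar\,p_y,\qquad S_C+\sqrt\hbar\,(p_C'y-x_C'p_y)+\hbar D .
\]
We identify $b$ with $(y+ip_y)/\sqrt2$.

We use two standard facts of the Weyl calculus \cite{Zworski}. First, a phase factor and a unitary change of variables transform a symbol by the associated canonical map, up to $O(\hbar^2)$. Here that correction is $O(\rho\hbar^2)$, since the map is a translation at $\rho=0$. Second, on wave packets of width $\sqrt\hbar$, an operator is given to all orders by the Taylor series of its symbol. Thus, on smooth rapidly decreasing $v$,
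\[
U^\dagger\hat HU\sim E_C+\sum_{j\ge2}\hbar^{j/2}H_j .
\]
There is no term with $j=1$ because we expand about a trajectory.

Each $H_j$ belongs to the space $\cA_j$ of polynomials in $b,b^\dagger,D$ of degree at most $j$, where $D$ counts twice and the coefficients are smooth in $\phi$. The coefficients are bounded uniformly in $\rho$, and $[\cA_j,\cA_k]\subset\cA_{j+k-2}$.

Let $K_j$ be the Weyl-ordered Taylor term of degree $j$ of $K$ at $X$. On the orbit $z=\rho X+O(\rho^2)$, so Eq.~(\ref{H0}) gives
\begin{align*}
H_2&=(2\pi/T)D+\chi\rho^2K_2+O(\rho^3),\\
H_3&=\chi\rho K_3+O(\rho^2)+\text{terms containing }D,\\
H_4&=\chi K_4+R_0(\phi)+O(\rho)+\text{terms containing }D,
\end{align*}
where $R_0$ is $R$ on the resonant orbit. The $\phi$-dependent parts of $H_3$ and $H_4$ are $O(\rho^3)$, apart from a function of $\phi$ alone in $H_4$.

\emph{Step 2: removal of the angle.} Replace $\phi$ by the angle that grows uniformly in time along PO-C. Then apply the periodic linear canonical transformation of Floquet theory. Both changes are implemented by unitary operators, and they alter the coefficients by $O(\rho^3)$. Now
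\[
H_2=(2\pi/T)D+Q,
\]
where $Q=\chi\rho^2K_2+O(\rho^3)$ is a constant positive quadratic form. Call its frequency $\Omega$.

On the $m$th Fourier component of $\cA_j$, the commutator with $H_2$ is $2\pi m/T+O(\rho^2)$. For small $\rho$ it is uniformly invertible for all $m\ne0$. We can therefore choose symmetric $G_j\in\cA_j$ such that conjugation by $\exp(i\hbar^{j/2-1}G_j)$ removes the $\phi$-dependent part of $H_j$. We do this successively for $3\le j\le2M$, and truncate the exponential series at high order.

The small frequency $\Omega$ never appears alone in a denominator, so all $G_j$ are uniformly bounded. Moreover, $G_3=O(\rho^3)$, and $G_4$ is $O(\rho^3)$ plus a function of $\phi$.

\emph{Step 3: the states.} On functions independent of $\phi$ we have $D=0$. Also, $K_2+\sqrt\eta K_3+\eta K_4=\cK+\eta/4$. Up to $O(\hbar^M)$, the transformed operator is therefore
\begin{equation}
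E_C+Y\hbar^2+\chi\rho^2\hbar\,\big(\cK'+\sqrt\hbar\,\eta P\big).\label{normal}
\end{equation}
Here $\cK'$ has the form required in Lemma~\ref{lem}. The polynomial $P$ collects the terms with $j\ge5$ and has bounded coefficients.

Apply Rayleigh--Schr\"odinger theory in $\sqrt\hbar\,\eta P$, to order $2M$, to the two lowest states of $\cK'$. Lemma~\ref{lem} bounds every term uniformly. Undoing the transformations gives $u_0$ and $u_1$. Since $\sqrt\hbar=O(\rho)$, the reduced states are $v_k+O(\rho)$, and Eq.~(\ref{Ek}) follows.

\emph{Step 4: the coupling.} Expand $\hat W$ in the same way. We need its matrix element up to $O(\rho^2\sqrt\hbar)$. Terms of order $\hbar^{3/2}$ are within this error. Functions of $\phi$ alone drop out because the reduced states are orthogonal up to $O(\hbar^{M-2})$. Symmetrically ordered terms $f(\phi)D$ have zero matrix element.

In the remaining terms of order $\sqrt\hbar$ and $\hbar$, the transformations of Step 2 change the coefficients by $O(\rho^3)$. Setting $\eps=0$ and moving the base point to $(z,S)=(\rho X,S_0)$ changes them by $O(\rho^2)$. Only the $\phi$ average then contributes.

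At $\eps=0$, Eq.~(\ref{W}) reads
\[
W=S\partial_SH_0+I\partial_IH_0+\partial_SH_0\,\partial_\phi F+\partial_IH_0\,(p\partial_x-x\partial_p)F .
\]
The third term averages to zero, and $\partial_IH_0=O(|z|^2)$ at $S=S_0$. Hence
\[
\overline W=\omega S_0-(2\chi S_0/\beta)\,I+O(|z|^3).
\]
Expanded about $\rho X$, the remainder contributes $O(\rho^2\sqrt\hbar+\rho\hbar)$, which is within the error. Since $\hat I=\rho^2X^2+\rho\sqrt\hbar\,\cI$, we find
\[
\langle u_1|\hat W|u_0\rangle=-(2\chi S_0/\beta)\,\rho\sqrt\hbar\,\big[\langle v_1|\cI|v_0\rangle+O(\rho)\big].
\]
Division by $\hbar(E_1-E_0)$ gives Eq.~(\ref{C}).

Finally, under the isolation condition, the spectral theorem gives exact eigenvalues $E_k+O(\hbar^M)$ and eigenstates $u_k+O(\hbar^3)$. These differences are within the stated errors. \hfill$\square$

\subsection{Semiclassical results}\label{semi}

\subsubsection{Universal curve}

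By Eq.~(\ref{C}), the center of the AC is governed by the maximum of $\Gamma$. We seek it in the window $0\le s\le4+3\eta/2$. For large $\eta$ this window contains the crossing of $n_1=0$ with $n_1=1$, and excludes the next crossing of the lowest level.

\begin{lemma}\label{max}
For sufficiently large and for sufficiently small $\eta$, the function $\Gamma(\cdot,\eta)$ has a unique, nondegenerate maximum $s_*(\eta)$ in the window. It satisfies
\begin{align}
s_*&=\eta-8\eta^{-2}+O(\eta^{-7/2}),& e_1-e_0&=8\eta^{-1/2}[1+O(\eta^{-3})]&&(\eta\to\infty),\label{large}\\
s_*&=3-\eta/27+O(\eta^2),& e_1-e_0&=6+O(\eta)&&(\eta\to0).\label{small}
\end{align}
\end{lemma}

\emph{Proof. Large $\eta$.} Use Eq.~(\ref{Kerr}) with $s/\eta=1+\delta$ and $\gamma$ small. Outside a fixed small neighborhood of $\delta=0$, the lowest level is isolated, so $\sqrt\eta\,\Gamma=O(1)$.

Near $\delta=0$, block diagonalize analytically the levels $a^\dagger a=0,1$. In terms of Pauli matrices, the traceless parts of the operator and of $a^\dagger a$ become $d\sigma_z-c\sigma_x$ and $n_z\sigma_z+n_x\sigma_x$. Second-order perturbation theory and the symmetry $(\gamma,a)\to(-\gamma,-a)$ give
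\begin{gather*}
d=\delta+\gamma^2/2+O(\gamma^2|\delta|+\gamma^4),\qquad c=\gamma+O(\gamma^3),\\
n_z=-\tfrac12+O(\gamma^2),\qquad n_x=O(\gamma^3).
\end{gather*}
Putting $d=\gamma t$, we obtain
\[
4\gamma\sqrt\eta\,\Gamma=\frac{2\gamma\,|n_zc+n_xd|}{c^2+d^2}=\frac1{1+t^2}+O(\gamma^2).
\]
On $|t|\le1$ this holds with two derivatives. The maximum is thus unique and nondegenerate, at $t=O(\gamma^2)$, that is, at $\delta=-\gamma^2/2+O(\gamma^3)$. The splitting is $e_1-e_0=2\eta\sqrt{c^2+d^2}$. This proves Eq.~(\ref{large}).

\emph{Small $\eta$.} Write $m=X^3$ and $r=1+m$. At $\eta=0$ we have $\cK=(2/X)(p_y^2+ry^2)$ and $\cI=\sqrt2Xy$. The frequency is $\Lambda=4\sqrt r/X$, and $|\langle v_1|\cI|v_0\rangle|=Xr^{-1/4}$. Hence
\begin{equation}
\Gamma_0\equiv\Gamma(s,0)=\frac{X^2}{4(1+X^3)^{3/4}}.\label{G0}
\end{equation}
The only critical point is given by $8(1+X^3)=9X^3$. Thus $X=2$, $s=3$, and $\Lambda=6$. \emph{This is exactly the fold of Sec.~\ref{classical}.} There $\Gamma_0^2=1/27$ and $\partial_m^2\ln\Gamma_0^2=-1/432$. By Lemma~\ref{lem}(iii), the maximum persists, with $s_*=3+O(\eta)$.

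It remains to compute the slope, which is not needed for the limit. Birkhoff normalization of $K$ at $X$ transforms Weyl symbols classically up to $O(\eta^2)$. In the normal coordinate $w$, the quantizations of $|w|^2w$ and $\eta w$ have the same element between the two lowest states. So, with relative errors $O(\eta^2)$, both factors in $\Gamma$ are given by the classical motion of $K$ about $X$ with action $J=\eta$. The gap $e_1-e_0$ is its frequency $\Lambda_J$, and $\sqrt\eta\,|\langle v_1|\cI|v_0\rangle|$ is the first Fourier coefficient $\zeta_1$ of $\zeta=|Z|^2-X^2$.

Hamilton's equations give $\dot\zeta=8\,\mathrm{Im}\,Z$. With $\cE=K-K(X)$, it follows that
\[
\dot\zeta^2=16X\cE-\cE^2+\frac{8\cE}X\zeta-(\Lambda^2-2\cE)\zeta^2-\frac8X\zeta^3-\zeta^4 .
\]
Insert $\zeta=\zeta_0+2\zeta_1\cos\Lambda_Jt+2\zeta_2\cos2\Lambda_Jt+\cdots$ in the time derivative of this equation. To leading order, $\zeta_1^2=4XJ/\Lambda$ and $\cE=\Lambda J$, and
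\[
\zeta_0=X\zeta_1^2\Big(\frac1m-\frac3{2r}\Big),\qquad\zeta_2=\frac{X\zeta_1^2}{4r}.
\]
The first harmonic gives $\Lambda_J^2=\Lambda^2-2\cE+24(\zeta_0+\zeta_2)/X+6\zeta_1^2$. The virial identity gives
\[
2\langle\dot\zeta^2\rangle=16X\cE-\cE^2+(4/X)(\cE\zeta_0+\langle\zeta^3\rangle)+\langle\zeta^4\rangle .
\]
Together with $d\cE/dJ=\Lambda_J$, these yield
\begin{align*}
\Lambda_J^2&=\Lambda^2\left[1-J\Gamma_0^2\,(2-16/m+30/r)+O(J^2)\right],\\
\Lambda_J^2\zeta_1^2&=4X\Lambda J\left[1-J\Gamma_0^2\,(3+19/r)+O(J^2)\right].
\end{align*}
Therefore
\[
\ln\Gamma^2=\ln\Gamma_0^2+\eta\,\Gamma_0^2\,(1-32/m+41/r)+O(\eta^2).
\]
The bracket has derivative $-1/162$ at $m=8$, so the maximum moves to $m=8-8\eta/81$. Since $ds/dm=3/8$ there, Eq.~(\ref{small}) follows. \hfill$\square$

\subsubsection{The frontier and its limit}

Let $\eta_n=S_0/[\rho^2(n+\mu/4)]$. As in Ref.~\cite{AMB}, let $\hbar_n$ maximize $\cC$ at fixed $n$, here within the window $0\le s\le4+3\eta_n/2$. Define $s_n$ by
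\begin{equation}
\hbar_n\,(n+\mu/4)=S_0+\beta\rho^2s_n .\label{frontier}
\end{equation}
Let $e^{-i\Omega t}\xi(t)$ be the Floquet solution of the linearized flow about PO-C. The vector $\xi$ has period $T$, and we normalize the symplectic product of $\xi$ and $\bar\xi$ to unit modulus.

\begin{theorem}\label{T2}
(a) Uniformly for bounded $\eta_n$, the value $\Gamma(s_n,\eta_n)$ is within $O(\rho)$ of the maximum of $\Gamma(\cdot,\eta_n)$. Where that maximum is unique and nondegenerate, $s_n=s_*(\eta_n)+O(\rho^{1/2})$.

(b) For every sufficiently small fixed $\eps>0$, the limit $S_\infty=\lim_{n\to\infty}n\hbar_n$ exists. It is the unique maximizer in the window of the classical function
\begin{equation}
\mathcal G(S)=\frac1{S^{3/2}\,\Omega T}\left|\int_0^TdW\big(\xi(t)\big)\,dt\right| .\label{G}
\end{equation}
Both energies tend to $E_\infty=E_C(S_\infty)$, and
\begin{equation}
S_\infty=S_{\rm sn}+O(\eps),\qquad E_\infty=E_{\rm sn}+O(\eps),\label{limit}
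\end{equation}
whereas $S_\infty-S_0=3\beta(\eps g/4\chi)^{2/3}+O(\eps)$.
\end{theorem}

\emph{Proof.} (a) Across the window, $\hbar=\rho^2\eta_n[1+O(\rho^2)]$. By Eq.~(\ref{C}) and Lemma~\ref{lem}(iii), $\cC$ is a constant multiple of $\Gamma(s,\eta_n)+O(\rho)$. Both claims follow.

(b) At fixed $\rho$ and $\hbar\to0$, the reduced states of Eq.~(\ref{normal}) converge to the two lowest eigenstates of $Q$, uniformly in $s$. Their splitting is $\hbar\Omega+O(\hbar^{3/2})$. Only the term of order $\sqrt\hbar$ in the transformed $\hat W$ survives in the limit. At this order, Step 2 acts as a classical canonical transformation.

Let $w$ be the transverse coordinate in which $Q=\Omega|w|^2$. The matrix element is $\sqrt\hbar$ times the time average of $\partial_wW$, up to $O(\hbar)$. In the normalized coordinates, $\xi$ equals $\partial_w$ plus a constant multiple of $\partial_\phi$, and $\partial_\phi W$ has zero average. Using $\hbar=S/(n+\mu/4)$, we conclude that
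\[
(n+\mu/4)^{-3/2}\,\cC\to\mathcal G(S)
\]
uniformly in the window.

The orbit and the transformations of Step 2 are smooth in $(s,\rho)$. So is the positive form $Q/\rho^2$. The averaged linear term of $W$ is smooth and vanishes at $\rho=0$, by Step 4. Hence $\rho\,\mathcal G$ is smooth in $(s,\rho)$ down to $\rho=0$, where it is proportional to $\Gamma_0$.

By Eq.~(\ref{G0}), $\mathcal G$ therefore has a unique maximizer, at $s=3+O(\rho)$. Uniform convergence forces the maximizers of $\cC$ to converge to it. Equations~(\ref{Ek}) and (\ref{sn}) complete the proof. \hfill$\square$

The limiting states lie on PO-C, which is elliptic throughout the window and takes no part in the bifurcation. Their coupling nevertheless peaks where the other two orbits are born. In this class of systems, the limit is thus not a loss of stability of PO-C.

Inserting Eq.~(\ref{large}) into Eq.~(\ref{frontier}) gives, for large $\eta$,
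\begin{equation}
n\hbar_n\simeq S_0+\Big(\beta-\frac\mu4\Big)\hbar_n-\frac{\beta\eps^2g^2}{2\chi^2\hbar_n^2},\qquad E_1-E_0\simeq2\eps g\sqrt{\hbar_n}.\label{line}
\end{equation}
The error in $n\hbar_n$ is $\rho^2[O(\eta^{-7/2})+O_\eta(\rho^{1/2})]$, where the last constant depends on $\eta$. The first two terms are the crossing condition of the unperturbed levels $(0,n)$ and $(1,n-q)$. They have the form of the fit (\ref{fit}) and express its two parameters through classical constants.

For small $\eta$, Eq.~(\ref{small}) gives a different straight line,
\begin{equation}
n\hbar_n\simeq S_{\rm sn}-\Big(\frac\mu4+\frac\beta{27}\Big)\hbar_n,\qquad E_1-E_0\simeq6\chi\rho^2\hbar_n,
\end{equation}
with error $\rho^2\,O(\eta^2+\rho^{1/2})$ in $n\hbar_n$. The change from one line to the other takes place at $\hbar$ of order $(\eps g/\chi)^{2/3}$.

\subsubsection{Quantization}

Equation~(\ref{Ek}) gives both levels from the single orbit PO-C, quantized by Eq.~(\ref{polyad}). Its error is a fraction $O(\rho)$ of the splitting, uniformly as $n\to\infty$. At fixed $\eps$, Eq.~(\ref{normal}) gives
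\begin{equation}
E_k=E_C(S)+\hbar\Omega\,(k+\tfrac12)+O(\hbar^{3/2}),\label{stable}
\end{equation}
which is the known rule for a stable orbit \cite{Miller,Ralston}.

The rule $S=\hbar(n+\mu'/4)$ with a fixed integer index $\mu'$, used in Ref.~\cite{AMB}, cannot resolve the pair in this limit. For PO-C it gives
\[
E_C(S)+\hbar\pi(\mu'-\mu)/(2T)+O(\hbar^2).
\]
Since $\Omega T$ is small, the best choice is $\mu'=\mu$. By Eq.~(\ref{stable}), this misses the two levels by $1/2$ and $3/2$ of the splitting.

For PO-A and PO-B the error does not even tend to zero. At the fold, $K(-1)-K(2)=27$. By Eq.~(\ref{Ecl}), these orbits, when they exist near $S_\infty$, lie above PO-C by $27\chi\rho^4$ to leading order in $\rho$.

We finally turn to LiCN, for which $q=8$, $\nu=1$, and $n$ is even. Equation~(\ref{polyad}) gives $\mu=20$, the index found in Ref.~\cite{AMB} for PO-A and PO-B. Our orbits also have the pattern reported there. PO-A and PO-B share a stretch phase opposite to that of PO-C. PO-A has the larger bend action of the two and is stable near its birth, while PO-B is unstable.

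Read through Eq.~(\ref{line}), the fit (\ref{fit}) gives $S_0\approx18.9$ a.u. and $\beta\approx9.2$. Since $\beta>0$, the theory predicts that the points eventually leave the fitted line upward, and that they end near the action at which PO-A and PO-B merge. The last computed point, $n=32$, does lie above the line.

These statements about LiCN are not proved here. PO-C is already unstable at the tabulated crossings, so they lie outside the regime of small $\rho$. The prediction can be tested by continuing PO-A and PO-B down in energy and by evaluating Eq.~(\ref{G}) where PO-C is stable. We have not performed these calculations.

\section{Summary and conclusions}\label{summary}

For a generic $1{:}q$ resonance of a weakly perturbed integrable system, we have obtained the positions and energies of the frontier of scars without fitting and with controlled errors. Equations~(\ref{Ek}) and (\ref{frontier}) contain the linear law of Ref.~\cite{AMB} as one asymptote, and they remain valid after the two-level picture has failed.

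They also answer the open question of that work for this class of systems. The semiclassical limit exists, and it is the maximizer of the classical function (\ref{G}). Up to $O(\eps)$ it is the saddle-node bifurcation of PO-A and PO-B. It differs from the intercept of the linear law by order $\eps^{2/3}$.

The proofs require small $\eps$, and they apply to exact eigenstates only away from very close encounters with other levels. For intermediate $\eta$ we have not shown that the maximum of $\Gamma$ is unique. The limit does not depend on this point.

\begin{thebibliography}{99}
\bibitem{BGS} O. Bohigas, M. J. Giannoni, and C. Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).
\bibitem{Heller} E. J. Heller, Phys. Rev. Lett. \textbf{53}, 1515 (1984).
\bibitem{ABB98} F. J. Arranz, F. Borondo, and R. M. Benito, Phys. Rev. Lett. \textbf{80}, 944 (1998).
\bibitem{A10} F. J. Arranz, L. Seidel, C. G. Giralda, R. M. Benito, and F. Borondo, Phys. Rev. E \textbf{82}, 026201 (2010).
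\bibitem{AMB} F. J. Arranz, J. Montes, and F. Borondo, arXiv:2401.14465 (2024).
\bibitem{UNM} T. Uzer, D. W. Noid, and R. A. Marcus, J. Chem. Phys. \textbf{79}, 4412 (1983).
\bibitem{W11} D. A. Wisniacki, M. Saraceno, F. J. Arranz, R. M. Benito, and F. Borondo, Phys. Rev. E \textbf{84}, 026206 (2011).
\bibitem{ABB21} F. J. Arranz, R. M. Benito, and F. Borondo, Phys. Rev. E \textbf{103}, 062207 (2021).
\bibitem{HL} J. Henrard and A. Lema\^itre, Celest. Mech. \textbf{30}, 197 (1983).
\bibitem{Barth} I. Barth, L. Friedland, O. Gat, and A. G. Shagalov, arXiv:1104.3296 (2011).
\bibitem{Ralston} J. V. Ralston, Commun. Math. Phys. \textbf{51}, 219 (1976).
\bibitem{Guillemin} V. Guillemin, Duke Math. J. \textbf{83}, 287 (1996).
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).
\bibitem{Miller} W. H. Miller, J. Chem. Phys. \textbf{63}, 996 (1975).
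\end{thebibliography}

\end{document}
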